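\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\rule{3mm}{3mm}}
\newcommand{\itbf}{\itshape\bfseries}
\newcommand{\be}{{\bf e}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bO}{{\boldsymbol 0}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Isomonodromic Green's function.\\
A proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} Bobenko, Mercat and Suris proved that the discrete
logarithmic function, which extends Kenyon's Green's function to a
$d$-dimensional lattice, is an isomonodromic solution of the discrete
Cauchy-Riemann equations. We give a short proof of this theorem. The moving
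frame is written down as a Cauchy integral, and integration by parts gives
the Fuchsian system, all its residues and the isomonodromic constraint. No
induction over the lattice is needed, and the result holds on the whole of
$\bbZ^d$. We also give a short proof of the nonlinear companion of the
theorem, which concerns the discrete power function.}

\section{Introduction}

Green's function of a rhombic tiling was expressed by Kenyon \cite{K} as a
contour integral of discrete exponential functions. It belongs to the linear
theory of discrete analytic functions, which goes back to \cite{F,D,M}. Its
place among integrable systems was found by Bobenko, Mercat and Suris
\cite{BMS}. They lifted a tiling with $d$ edge slopes to $\bbZ^d$, extended
Green's function to a {\it discrete logarithmic function}, and proved that
the latter is {\it isomonodromic}. This means that its moving frame solves a
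differential equation in the spectral parameter whose singularities stay the
same throughout the lattice. This theorem, announced in the title of
\cite{BMS}, is the subject of the present paper. It has a nonlinear companion,
also proved in \cite{BMS}, for the {\it discrete power function}, which
describes circle patterns.

Both results appear again in \cite{BS1,BS2}, and we know of no proof of either
in $d$ dimensions that departs from the scheme of \cite{BMS}. In that scheme,
recurrences for the residues of the differential equation are derived and
solved on the coordinate axes. A second induction shows that the poles stay
simple away from the axes. Further recurrences then identify the residues
there and give a non-autonomous constraint. The computations take up the two
appendices of \cite{BMS}. The constraints themselves were found earlier
\cite{NRGO}. The $d$-dimensional nonlinear one and its Fuchsian system appear
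in \cite{NW}, where compatibility for $d=3$ is checked by computer algebra.

We work with the frame itself, so that no recurrence for the residues has to
be derived. The results are as follows.
\begin{itemize}
\item In the linear theory, the frame has one non-trivial entry, a Cauchy
 integral. Its derivative gives the theorem of \cite{BMS}, with the explicit
 residues and the constraint, for arbitrary initial values and on all octants
 at once (Sect.~\ref{Sect log}).
\item In the nonlinear theory, one column of a suitably normalized frame
 vanishes to order $n_k$ at the $k$th singular point. The residue there is
 therefore $n_k$ times a projector, whose image and kernel are seen directly
 from the transition matrices (Sect.~\ref{Sect power}).
\end{itemize}
The proofs use the definitions of \cite{BMS}, but none of its results.

The statements proved here are due to \cite{BMS}, apart from the slightly
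larger domain in the linear case, and the tools are classical.
Differentiating a Cauchy integral by parts is the usual way to obtain ladder
relations for orthogonal polynomials \cite{CI}. Similarity constraints are
derived from linear integral equations in \cite{NRGO}. The local analysis in
Sect.~\ref{Sect power} is that of Schlesinger transformations \cite{JM}, whose
relation to Pad\'e approximation is developed in \cite{Y,MT}. Closest to that
section is the work of Bobenko and Its \cite{BI}. For the cross-ratio system
with $d=2$, they take the Fuchsian system as known and deduce the local form
of the frame at its singular points. We argue in the opposite direction.

\section{Discrete holomorphic functions and moving frames}

Fix non-zero complex numbers $\alpha_1,\ldots,\alpha_d$ with
$\alpha_j\neq\pm\alpha_k$ for $j\neq k$. The edges of $\bbZ^d$ in the
direction $\pm\be_k$ carry the label $\pm\alpha_k$. We write
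$|\bn|=n_1+\ldots+n_d$. A prime denotes the derivative in the spectral
parameter.

\begin{definition}
A function $f$ on $\bbZ^d$, or on one of its $2^d$ octants, is {\itbf discrete
holomorphic} if on all elementary squares
\begin{equation}\label{CR}
 (\alpha_j-\alpha_k)\big(f(\bn+\be_j+\be_k)-f(\bn)\big)=
 (\alpha_j+\alpha_k)\big(f(\bn+\be_j)-f(\bn+\be_k)\big).
\end{equation}
\end{definition}
Any three values on a square determine the fourth. Hence such a function is
determined on an octant by its values on the semi-axes. Constants solve
(\ref{CR}), and so does the {\it discrete exponential function}
\[
 e(\bn;\mu)=\prod_{l=1}^d\Big(\frac{\mu+\alpha_l}{\mu-\alpha_l}\Big)^{n_l},
\]
for which both sides of (\ref{CR}) equal
$2\mu(\alpha_j^2-\alpha_k^2)\,e(\bn;\mu)/\big((\mu-\alpha_j)(\mu-\alpha_k)\big)$.
We have $e(\bn;\infty)=1$, $e(\bn;0)=(-1)^{|\bn|}$, and
\begin{equation}\label{e sum}
 e(\bn;\mu)+e(\bn\pm\be_k;\mu)=\frac{2\mu}{\mu\mp\alpha_k}\,e(\bn;\mu),
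\end{equation}
\begin{equation}\label{e der}
 \frac{e'(\bn;\mu)}{e(\bn;\mu)}=\sum_{l=1}^d
 \Big(\frac{n_l}{\mu+\alpha_l}-\frac{n_l}{\mu-\alpha_l}\Big).
\end{equation}

The {\it transition matrices} of a discrete holomorphic function $f$ are
\begin{equation}\label{L}
 L_k(\bn;\lambda)=\begin{pmatrix}\lambda+\alpha_k &
 -2\alpha_k\big(f(\bn+\be_k)+f(\bn)\big)\\ 0 & \lambda-\alpha_k\end{pmatrix}.
\end{equation}
A {\it moving frame} is a solution $\Psi$ of the first equation below,
invertible for generic $\lambda$. It defines matrices $A$ by the second one:
\begin{equation}\label{frame}
 \Psi(\bn+\be_k;\lambda)=L_k(\bn;\lambda)\Psi(\bn;\lambda),\qquad
 A(\bn;\lambda)=\Psi'(\bn;\lambda)\Psi^{-1}(\bn;\lambda).
\end{equation}
Since $A(\bn+\be_k)=L_k'L_k^{-1}+L_kA(\bn)L_k^{-1}$, all the matrices $A(\bn)$
are determined by $A(\bO)$, and they are rational in $\lambda$ if $A(\bO)$ is.
It is then enough to compute them on some open set of values of $\lambda$.

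\begin{definition}
The function $f$ is {\itbf isomonodromic} if $A(\bO;\lambda)$ can be chosen so
that all $A(\bn;\lambda)$ are meromorphic, with the positions and orders of
the poles independent of $\bn$.
\end{definition}
As in \cite{BMS}, a residue is allowed to vanish at some lattice points.

\section{Isomonodromic discrete logarithmic function}
\label{Sect log}

Let $D$ be a union of $2d$ open discs centered at the points $\pm\alpha_k$,
with disjoint closures not containing $0$. Let $\Gamma$ be its positively
oriented boundary. By $\log\mu$ we mean {\it any} primitive of $1/\mu$ near
$\overline D$, so that its $2d$ values $\log(\pm\alpha_k)$ are arbitrary
complex numbers. For $c\in\bbC$ put
\begin{equation}\label{f}
 f(\bn)=c+\frac{1}{2\pi i}\int_\Gamma\frac{\log\mu}{2\mu}\,e(\bn;\mu)\,d\mu,
 \qquad \bn\in\bbZ^d.
\end{equation}
By linearity, $f$ is discrete holomorphic.

For a rhombic tiling, the labels are $\alpha_r=\exp(i\theta_r)$. They are
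numbered by $r\in\bbZ$ so that $\theta_r$ increases and
$\theta_{r+d}=\theta_r+\pi$. Let $\widetilde S_m$ be a copy of the octant whose
semi-axes carry the labels $\alpha_m,\ldots,\alpha_{m+d-1}$. Gluing these
copies along the faces spanned by semi-axes with common indices $r$ gives a
branched covering $\widetilde S=\bigcup_{m\in\bbZ}\widetilde S_m$.

\begin{definition}{\rm\cite{BMS}}
The {\itbf discrete logarithmic function} on $\widetilde S$ is given on
$\widetilde S_m$ by (\ref{f}), with $c=0$ and $\log\alpha_r=i\theta_r$ for
$m\le r\le m+d-1$.
\end{definition}
The other $d$ discs contain no poles of $e(\bn;\mu)$ for
$\bn\in\widetilde S_m$, so they do not contribute.

\begin{theorem}\label{main}
The discrete logarithmic function is isomonodromic.
\end{theorem}
This follows by applying the next proposition on each $\widetilde S_m$. The
matrix $A(\bO;\lambda)$ is the same for all $m$, so the matrices
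$A(\bn;\lambda)$ agree on the common faces.

\begin{proposition}\label{prop log}
The function (\ref{f}) has the values $f(\bO)=c$ and
$f(\pm\be_k)=c+\log(\pm\alpha_k)$. It has a moving frame such that, for all
$\bn\in\bbZ^d$,
\begin{equation}\label{A}
 A(\bn;\lambda)=\frac1\lambda\begin{pmatrix}0&(-1)^{|\bn|}\\0&0\end{pmatrix}
 +\sum_{l=1}^d\Big(\frac{B^{(l)}(\bn)}{\lambda+\alpha_l}
 +\frac{C^{(l)}(\bn)}{\lambda-\alpha_l}\Big),
\end{equation}
where
\[
 B^{(l)}(\bn)=n_l\begin{pmatrix}1&-f(\bn)-f(\bn-\be_l)\\0&0\end{pmatrix},\qquad
 C^{(l)}(\bn)=n_l\begin{pmatrix}0&f(\bn)+f(\bn+\be_l)\\0&1\end{pmatrix}.
\]
Moreover, it satisfies the constraint
\begin{equation}\label{constr}
 \sum_{l=1}^d n_l\big(f(\bn+\be_l)-f(\bn-\be_l)\big)=1-(-1)^{|\bn|}.
\end{equation}
\end{proposition}
{\bf Proof.} Consider the following holomorphic function of $\lambda\in D$:
\begin{equation}\label{chi}
 \chi(\bn;\lambda)=2c+\frac{1}{2\pi i}\int_\Gamma
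 \frac{e(\bn;\mu)\log\mu}{\mu-\lambda}\,d\mu .
\end{equation}
By (\ref{e sum}),
\begin{equation}\label{chi values}
 \chi(\bn;\pm\alpha_k)=f(\bn)+f(\bn\pm\be_k).
\end{equation}
Cauchy's theorem and formula give $f(\bO)=c$ and
$\chi(\bO;\lambda)=2c+\log\lambda$, and hence the stated values $f(\pm\be_k)$.

{\it The frame.} Insert the identity
\[
 (\lambda+\alpha_k)\,e(\bn;\mu)-(\lambda-\alpha_k)\,e(\bn+\be_k;\mu)
 =2\alpha_k\,\frac{\mu-\lambda}{\mu-\alpha_k}\,e(\bn;\mu)
\]
into (\ref{chi}). This gives
$(\lambda+\alpha_k)\chi(\bn;\lambda)-(\lambda-\alpha_k)\chi(\bn+\be_k;\lambda)
=2\alpha_k\chi(\bn;\alpha_k)$. In view of (\ref{chi values}), this says exactly
that
\[
 \Psi(\bn;\lambda)=\prod_{l=1}^d(\lambda-\alpha_l)^{n_l}
 \begin{pmatrix}e(\bn;\lambda)&\chi(\bn;\lambda)\\0&1\end{pmatrix}
\]
is a moving frame. From now on we omit $\bn$ in $e$ and $\chi$. The matrix
$A=\Psi'\Psi^{-1}$ is upper triangular, its diagonal is as in (\ref{A}), and
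$A_{12}=\chi'-\chi e'/e$.

{\it The differential equation.} Differentiate (\ref{chi}) and integrate by
parts:
\[
 \chi'(\lambda)=\frac{1}{2\pi i}\int_\Gamma\frac{e(\mu)\,d\mu}{\mu(\mu-\lambda)}
 +\frac{1}{2\pi i}\int_\Gamma\frac{e'(\mu)\log\mu}{\mu-\lambda}\,d\mu .
\]
The first integrand is $O(\mu^{-2})$ at infinity, and its only pole outside
$D$ is $\mu=0$. So the first term equals $e(0)/\lambda$. In the second term use
(\ref{e der}) and the formula
\[
 \frac{1}{2\pi i}\int_\Gamma\frac{e(\mu)\log\mu}{(\mu-a)(\mu-\lambda)}\,d\mu
 =\frac{\chi(\lambda)-\chi(a)}{\lambda-a},\qquad a=\pm\alpha_l.
\]
The terms containing $\chi(\lambda)$ add up to $\chi e'/e$, so that
\[
 A_{12}=\frac{(-1)^{|\bn|}}{\lambda}+\sum_{l=1}^d n_l
 \Big(\frac{\chi(\alpha_l)}{\lambda-\alpha_l}
 -\frac{\chi(-\alpha_l)}{\lambda+\alpha_l}\Big).
\]
By (\ref{chi values}), this is (\ref{A}).

{\it The constraint.} By (\ref{chi values}) and (\ref{e der}), the left-hand
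side of (\ref{constr}) equals
\[
 \sum_{l=1}^d n_l\big(\chi(\alpha_l)-\chi(-\alpha_l)\big)
 =-\frac{1}{2\pi i}\int_\Gamma e'(\mu)\log\mu\,d\mu
 =\frac{1}{2\pi i}\int_\Gamma\frac{e(\mu)}{\mu}\,d\mu=e(\infty)-e(0).
 \quad\qed
\]

In \cite{BMS} the formulas (\ref{A}), (\ref{constr}) are proved for a class of
functions specified by their values on the semi-axes. Formula (\ref{f}) covers
this whole class.

\begin{corollary}
Let $g$ be discrete holomorphic on the octant spanned by
$\epsilon_1\be_1,\ldots,\epsilon_d\be_d$, where $\epsilon_k=\pm1$. Suppose that
each of the sequences $g_n=g(n\epsilon_k\be_k)$ satisfies
\begin{equation}\label{axis}
 n(g_{n+1}-g_{n-1})=1-(-1)^n,\qquad n\ge1.
\end{equation}
Then $g$ is the restriction of a function (\ref{f}). In particular, it is
isomonodromic and satisfies (\ref{A}) and (\ref{constr}).
\end{corollary}
{\bf Proof.} Choose $c=g(\bO)$ and
$\log(\epsilon_k\alpha_k)=g(\epsilon_k\be_k)-c$. Then $f=g$ at $\bO$ and at all
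$\epsilon_k\be_k$. On a semi-axis, (\ref{constr}) reduces to (\ref{axis}).
Hence $f=g$ on the semi-axes, and therefore on the octant. \qed
\medskip

In short, {\em the frame of the discrete logarithm is the Cauchy integral
(\ref{chi}). It solves a Fuchsian system because the logarithmic derivative of
the discrete exponential function has simple poles at fixed points.}

\section{Isomonodromic discrete power function}
\label{Sect power}

Write $\tau_jw(\bn)=w(\bn+\be_j)$. A function
$w:(\bbZ_+)^d\to\bbC\setminus\{0\}$ solves the {\it Hirota system} if
$h_{jk}=h_{kj}$ for all $j\neq k$, where
$h_{jk}=(\tau_jw)\,(\alpha_jw+\alpha_k\tau_j\tau_kw)$. Its transition matrices
are
\begin{equation}\label{L H}
 L_k(\bn;\lambda)=\begin{pmatrix}1&-\alpha_kw(\bn+\be_k)\\
 -\lambda\alpha_k/w(\bn)& w(\bn+\be_k)/w(\bn)\end{pmatrix}.
\end{equation}
As in \cite{BMS}, the solution is taken as given, with finite non-zero values,
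so that these matrices are defined. The product
\[
 (\tau_jL_k)L_j=\begin{pmatrix}
 1+\lambda\alpha_j\alpha_k(\tau_j\tau_kw)/w & -h_{jk}/w\\
 -\lambda h_{kj}/(w\,\tau_jw\,\tau_kw) &
 \lambda\alpha_j\alpha_k+(\tau_j\tau_kw)/w\end{pmatrix}
\]
is symmetric in $j,k$, so moving frames (\ref{frame}) exist. Fix
$\gamma\in\bbC$ and put
\[
 X={\rm diag}(-\gamma/2,\gamma/2),\qquad \lambda_k=\alpha_k^{-2},\qquad
 \kappa_n=\big(\gamma-\tfrac12\big)\big(1-(-1)^n\big).
\]
We use the frame with $\Psi(\bO;\lambda)=\lambda^X$, so that
$A(\bO;\lambda)=X/\lambda$.

\begin{proposition}\label{prop power}
Let $w$ solve the Hirota system, and suppose that each of the sequences
$w_n=w(n\be_k)$ satisfies
\begin{equation}\label{axis H}
 n(w_{n+1}-w_{n-1})=\kappa_n(w_{n+1}+w_{n-1}),\qquad n\ge1.
\end{equation}
Then $w$ is isomonodromic. For all $\bn\in(\bbZ_+)^d$,
\begin{equation}\label{A H}
 A(\bn;\lambda)=\frac{A^{(0)}}{\lambda}
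 +\sum_{l=1}^d\frac{B^{(l)}}{\lambda-\lambda_l},\qquad
 A^{(0)}=\begin{pmatrix}-\gamma/2&-\sum_lB^{(l)}_{12}\\0&\gamma/2\end{pmatrix},
\end{equation}
where, with $w_l^\pm=w(\bn\pm\be_l)$,
\begin{equation}\label{B H}
 B^{(l)}=\frac{n_l}{w_l^++w_l^-}
 \begin{pmatrix}w_l^+&\alpha_lw_l^+w_l^-\\1/\alpha_l&w_l^-\end{pmatrix}.
\end{equation}
Moreover,
\begin{equation}\label{constr H}
 \sum_{l=1}^d n_l\,\frac{w_l^+-w_l^-}{w_l^++w_l^-}=\kappa_{|\bn|}.
\end{equation}
Terms with $n_l=0$ are omitted. In all other terms the denominators are
non-zero.
\end{proposition}
We first examine the singular points. The two lemmas below hold for every
solution of the Hirota system. Note that $\Psi=P\lambda^X$, where $P$ is a
product of $|\bn|$ matrices (\ref{L H}), and that
\begin{equation}\label{det}
 A=\Big(P'+\frac{PX}{\lambda}\Big)P^{-1},\qquad
 \det\Psi=\det P=\frac{w(\bn)}{w(\bO)}\prod_{l=1}^d(1-\lambda/\lambda_l)^{n_l}.
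\end{equation}
So $A$ is rational, with finite poles only at $0$ and at those $\lambda_l$ for
which $n_l\ge1$.

\begin{lemma}\label{lemma ends}
The pole of $A$ at $0$ is at most simple, and its residue $A^{(0)}$ is upper
triangular with the diagonal of $X$. The limit
$R=\lim_{\lambda\to\infty}\lambda A$ exists, and
\begin{equation}\label{R}
 R_{12}=0,\qquad R_{11}-R_{22}=\kappa_{|\bn|}-\gamma .
\end{equation}
\end{lemma}
{\bf Proof.} At $\lambda=0$ the matrix $P$ is invertible and upper triangular.
By (\ref{det}), this gives the first claim.

Put $z=\lambda^{1/2}$, $E={\rm diag}(0,\frac12)$ and
$T=\lambda^E={\rm diag}(1,z)$. Each matrix $z^{-1}T^{-1}L_kT$ is a polynomial in
$1/z$ with an invertible antidiagonal constant term. Hence
$\Psi=z^{|\bn|}\,TM\lambda^{X-E}$, where $M$ is a polynomial in $1/z$ whose
constant term $M_0$ is invertible, diagonal for even $|\bn|$, and antidiagonal
for odd $|\bn|$. Differentiating, we get
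\[
 \lambda A=\tfrac12|\bn|\,I+E+T\Big(M_0(X-E)M_0^{-1}+O(1/z)\Big)T^{-1}.
\]
The matrix $M_0(X-E)M_0^{-1}$ is the diagonal matrix $X-E$, with its entries
interchanged if $|\bn|$ is odd. Conjugation by $T$ keeps the diagonal, divides
the upper right entry by $z$, and multiplies the lower left entry by $z$. Thus
the rational function $\lambda A$ is bounded at infinity, $R_{12}=0$, and
$R_{11}-R_{22}=-\frac12+(-1)^{|\bn|}(\frac12-\gamma)$. \qed
\medskip

Choose a branch of $\lambda^X$ near $\lambda_k$. By (\ref{det}), there is a
vector $v_k\neq0$ with $\Psi(\be_k;\lambda_k)v_k=0$. We call a point $\bn$
{\it $k$-regular} if
\[
 \Psi(\bn;\lambda)v_k=O\big((\lambda-\lambda_k)^{n_k}\big)\qquad
 {\rm as}\quad\lambda\to\lambda_k.
\]

\begin{lemma}\label{lemma pole}
If $\bn$ is $k$-regular and $n_k\ge1$, then $A(\bn;\lambda)$ has a simple pole
at $\lambda_k$, with a residue of the form
\begin{equation}\label{rank one}
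 B^{(k)}=\begin{pmatrix}a\\b\end{pmatrix}
 \begin{pmatrix}1&\alpha_kw_k^-\end{pmatrix},\qquad a+\alpha_kw_k^-b=n_k.
\end{equation}
The point $\bn+\be_k$ is then $k$-regular if and only if $a=\alpha_kw_k^+b$.
\end{lemma}
{\bf Proof.} Let $V$ be a constant invertible matrix with first column $v_k$.
Then $\Psi V=G\,{\rm diag}\big((\lambda-\lambda_k)^{n_k},1\big)$, where $G$ is
holomorphic at $\lambda_k$. By (\ref{det}), $G$ is also invertible there.
Therefore
\[
 A=G'G^{-1}+\frac{n_k}{\lambda-\lambda_k}\,G\,{\rm diag}(1,0)\,G^{-1}.
\]
The residue is $n_k$ times the projector onto the first column $g_1$ of
$G(\lambda_k)$ along the second column $g_2$. Now observe that
\[
 L_k(\bn;\lambda_k)=\begin{pmatrix}1\\-1/(\alpha_kw(\bn))\end{pmatrix}
 \begin{pmatrix}1&-\alpha_kw_k^+\end{pmatrix}.
\]
The vector $g_2$ lies in the image of $\Psi(\bn;\lambda_k)$, hence in that of
$L_k(\bn-\be_k;\lambda_k)$. So it is annihilated by the row
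$(1,\;\alpha_kw_k^-)$. This proves (\ref{rank one}), with $(a,b)^T$ a non-zero
multiple of $g_1$. Finally, $g_1$ is the coefficient of
$(\lambda-\lambda_k)^{n_k}$ in $\Psi v_k$. Hence $\bn+\be_k$ is $k$-regular
exactly when $L_k(\bn;\lambda_k)g_1=0$. \qed
\medskip

\noindent{\bf Proof of Proposition \ref{prop power}.} The points $\bO$ and
$\be_k$ are $k$-regular. Suppose that $n\be_k$ is $k$-regular, $n\ge1$. At this
point $A$ has only the simple poles $0$ and $\lambda_k$, so
$R=A^{(0)}+B^{(k)}$. By the two lemmas, the diagonal entries of $B^{(k)}$ have
sum $n$ and difference $\kappa_n$:
\[
 2a=n+\kappa_n,\qquad 2\alpha_kw_{n-1}b=n-\kappa_n .
\]
Equation (\ref{axis H}) reads $(n+\kappa_n)w_{n-1}=(n-\kappa_n)w_{n+1}$, that
is, $a=\alpha_kw_{n+1}b$. Thus $(n+1)\be_k$ is $k$-regular, and by induction so
is the whole $k$th semi-axis.

An arbitrary $\Psi(\bn;\lambda)$ is a polynomial matrix times
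$\Psi(n_k\be_k;\lambda)$. So every point is $k$-regular for every $k$. By Lemma
\ref{lemma pole}, all poles $\lambda_k$ are simple, and (\ref{rank one}) holds
with $a=\alpha_kw_k^+b$. Then $\alpha_kb\,(w_k^++w_k^-)=n_k$, which shows that
the denominator is non-zero and gives (\ref{B H}). Since $A$ vanishes at
infinity, it is the sum of its principal parts, and $R=A^{(0)}+\sum_lB^{(l)}$.
The first equation in (\ref{R}) now completes (\ref{A H}), and the second one
is (\ref{constr H}). \qed
\medskip

{\bf Remark.} The Hirota system is invariant under the reflection
$n_k\mapsto-n_k$, $\alpha_k\mapsto-\alpha_k$. The matrix (\ref{L H}) of a
reversed edge, with label $-\alpha_k$, is $(1-\lambda/\lambda_k)L_k^{-1}$. A
reflection therefore changes the frame only by a power of the scalar
$1-\lambda/\lambda_k$, and all poles of $A$ stay simple. So the result carries
over to every octant. In particular, it applies to the {\it discrete power
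function} of \cite{BMS}. On $\widetilde S_m$, this is the solution obeying
(\ref{axis H}) with value $1$ at the origin and values
$\exp\big(i(2\gamma-1)\theta_r\big)$ at the neighboring points.

\section{Concluding remarks}

The two proofs express the same fact. In Sect.~\ref{Sect log}, the function
$\chi$ is holomorphic at $\alpha_k$ although $e$ has a pole there. For
$\bn\in(\bbZ_+)^d$ this means that the second column of $\Psi$ vanishes at
$\alpha_k$ to order $n_k$, which is the analog of $k$-regularity. In the linear
case the frame is triangular, so a Cauchy integral produces this vanishing
explicitly.

The results are linked as in \cite{BMS}. The discrete power function equals $1$
at $\gamma=1/2$. Applying $\frac12\,d/d\gamma$ at this point turns the Hirota
system into (\ref{CR}), the recurrence (\ref{axis H}) into (\ref{axis}), and the
initial values into $0$ and $i\theta_r$. The derivative is thus the discrete
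logarithmic function.

\end{document}
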